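\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
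\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ed}{\operatorname{ed}}


\begin{document}

\title[Canonical dimension of products of Weil transfers]
{A formula for the canonical $p$-dimension\\
of products of Weil transfers\\
of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Central simple algebras, Severi-Brauer varieties, Weil transfer,
index reduction, canonical dimension, essential dimension, characters}
\subjclass[2020]{14C25, 16K50, 20C05}

\begin{abstract}
We compute the canonical $p$-dimension of an arbitrary product of separable
Weil transfers of generalized Severi-Brauer varieties, over any field and at
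any prime. The answer is expressed through indices of central simple algebras.
This extends a theorem of N.~Karpenko and Z.~Reichstein, who treated one Galois
transfer and a balanced algebra, and settles a problem left open by them.
As a consequence, we obtain the essential $p$-dimension of every character of a
finite group in characteristic zero. For a class of these products we also
compute the canonical dimension itself; this yields the essential dimension of
every character whose Schur indices divide $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $p$ be a prime, $D$ be a central division $k$-algebra of
$p$-power degree, and $m$ be a divisor of $\deg(D)$. A theorem of
Karpenko~\cite{upper} says that the generalized Severi-Brauer variety
$\SB(D,m)$ is $p$-incompressible, i.e., that its canonical $p$-dimension $\cd_p$
equals its dimension. Karpenko and Reichstein~\cite[Theorem 11.2]{KR} proved the
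same for the Weil transfer $R_{Z/k}\SB(D,m)$, where $Z/k$ is Galois of $p$-power
degree and the $Z$-algebra $D$ is \emph{balanced}, that is, its Galois
conjugates are Brauer-equivalent to its powers. They also showed that the
essential $p$-dimension of a character of a finite group is the canonical
$p$-dimension of a product
\[
X=R_{Z_1/k}\SB(A_1,m_1)\times\dots\times R_{Z_s/k}\SB(A_s,m_s).
\]
Their theorem handles irreducible characters, for which $s=1$. The problem of
finding a formula for $\cd_p(X)$ when $s>1$ was left open
in~\cite[Remark 12.5]{KR}.

For $Z_i=k$ and $m_i=1$ such a formula is due to Karpenko and
Merkurjev~\cite{km08}. Quadratic transfers were studied in~\cite{qweil}.
After~\cite{KR}, Karpenko~\cite{prodweil} extended the incompressibility theorem
to certain products and non-Galois transfers. He then proved in~\cite{prod} that
a product $Y\times Y'$ of projective homogeneous varieties is $p$-incompressible
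if and only if $Y_{k(Y')}$ and $Y'_{k(Y)}$ are. These results give $\cd_p(X)$ for
particular families; we know of no earlier formula which applies to every $X$.

In this paper we find $\cd_p(X)$ for all finite separable extensions $Z_i/k$,
all central simple algebras $A_i$ and all $m_i$. After an explicit
normalization of these data, described in Sections~\ref{sect.weil}
and~\ref{sect.bundles}, the answer is
\[
\cd_p(X)=\min\sum_{j=1}^s N(a^{(j)})-\sum_{i=1}^s[Z_i:k]\,m_i^2\,;
\]
see Theorem~\ref{thm.main}. Here each $a^{(j)}$ specifies a tensor product of
powers of conjugates of $A_1,\dots,A_s$, the number $N(a^{(j)})$ is the index of
this product times an elementary factor, and the minimum is taken subject to a
linear independence condition modulo $p$. In Section~\ref{sect.absolute} we show
that for normalized data with all $m_i\leqslant3$ the same formula gives $\cd(X)$.
In Section~\ref{sect.consequences} we deduce a necessary and sufficient
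condition for $p$-incompressibility of one transfer, balanced or not, and
recover \cite[Theorem 11.2]{KR}. Characters are treated in the last section.

No motivic decompositions are used. Our lower bound adapts the method of split
central subgroups from the theory of essential dimension of algebraic groups;
see \cite{BRV1,km08,LMMR} and \cite[Theorem 6.2]{survey}. Yang~\cite{yang} has
recently applied this method to finite $p$-gerbes. A bound of this kind is
usually matched by exhibiting a generically free representation of the right
dimension; see~\cite{GOY} for recent examples. The representations at our
disposal are too large by factors prime to $p$. We use their Chern classes
instead, and compute intersection numbers modulo $p$ by restricting to the
center.

\section{Notation and preliminaries}
\label{sect.prel}

The base field $k$ is arbitrary unless otherwise stated, $k_s$ is a separable
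closure, and $\Gamma=\Gal(k_s/k)$. The prime $p$ may be equal to $\Char(k)$.

\subsection{Indices}
We write Brauer groups additively and often identify an algebra with its class.
The following standard facts will be used freely. The index of $\alpha+\alpha'$
divides $\ind(\alpha)\ind(\alpha')$. If $\ind(\alpha)$ divides $m$, then
$\ind(c\alpha)$ divides $m/\gcd(m,c)$. If $l/k$ is finite, then $\ind(\alpha)$
divides $[l:k]\ind(\alpha_l)$. If $l/k$ is also separable and $\gamma\in\Br(l)$,
then $\ind(\cores_{l/k}\gamma)$ divides $\ind(\gamma)^{[l:k]}$.

A \emph{$p$-special closure} of a field is a union of finite extensions of degree
prime to $p$, all of whose own finite extensions have $p$-power degree. Its
absolute Galois group is pro-$p$. In characteristic $\neq p$ it is perfect and
contains a primitive $p$th root of unity.

\subsection{Canonical dimension}
\label{sect.cd}
Let $X$ be a smooth projective geometrically integral $k$-variety. Then $\cd(X)$
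is the least integer $d$ such that every field $K/k$ with $X(K)\neq\emptyset$ has
a subfield $K_0/k$ with $X(K_0)\neq\emptyset$ and $\trdeg_kK_0\leqslant d$. The
number $\cd_p(X)$ is defined in the same way, except that $K$ may first be
replaced by a finite extension of degree prime to $p$. In both definitions it is
enough to test $K=k(X)$. Thus $\cd_p(X)$ is the least dimension of a closed
subvariety $Y\subset X$ such that $Y_{k(X)}$ has a closed point of degree prime
to $p$. See \cite[\S4]{km06} and \cite[\S4]{survey}.

Two such varieties are \emph{equivalent} if each has a point over the function
field of the other. By Nishimura's lemma they then have points over the same
fields, and so have the same $\cd$ and $\cd_p$. If each has a closed point of
degree prime to $p$ over the function field of the other, they have the same
$\cd_p$; see \cite[Lemma 3.3]{KR}. A finite extension of $k$ of degree prime to
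$p$ does not change $\cd_p$; see \cite[Proposition 1.5]{merk09}.

The only incompressibility result we will need is the following.

\begin{thm}[{\cite[Theorem 2.1 and Remark 2.9]{km08}}]
\label{thm.km}
Let $B_1,\dots,B_s$ be central simple algebras of $p$-power index over a field
$F$. Then
\[
\cd_p\bigl(\SB(B_1)\times\dots\times\SB(B_s)\bigr)=\min_S\sum_{b\in S}(\ind(b)-1),
\]
where $S$ ranges over the generating sets of
$\langle B_1,\dots,B_s\rangle\subset\Br(F)$.
\end{thm}

\section{Products of Weil transfers and their weights}
\label{sect.weil}

For $i=1,\dots,s$, let $Z_i/k$ be a finite separable field extension, $A_i$ be a
central simple $Z_i$-algebra, and $1\leqslant m_i\leqslant\deg(A_i)$. Set
\begin{equation}\label{e.X}
X:=\prod_{i=1}^sR_{Z_i/k}\SB(A_i,m_i),
\end{equation}
where $\SB(A_i,m_i)$ is the variety of left ideals of reduced dimension $m_i$.
(Right ideals give an equivalent variety.) We regard the data $(Z_i,A_i,m_i)$ as
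part of $X$. The variety $X$ is smooth, projective and geometrically integral,
of dimension $\sum_i[Z_i:k]m_i(\deg A_i-m_i)$. It has a $K$-point if and only if,
for every $i$, the index of $A_i$ over every field factor of $Z_i\otimes_kK$
divides $m_i$; cf.\ \cite[Proposition 5.1(a)]{KR}. The $K$-variety $X_K$ is again
of the form~\eqref{e.X}, with one factor for each of these fields.

\subsection{Normalization}
Let $\mu_i$ denote the index of $A_i$ over the field
$Z_i(X)=Z_i\otimes_kk(X)$. It divides $m_i$.

\begin{defn}
We will say that $X$ is \emph{$p$-primary} if all $Z_i$ embed in a Galois
extension of $k$ of $p$-power degree, and all $m_i$ and $\ind(A_i)$ are powers
of $p$. If, in addition, $\mu_i=m_i$ for every $i$, we will say that $X$ is
\emph{$p$-normalized}.
\end{defn}

\begin{lem}\label{lem.normalize}
(a) Let $k'$ be the fixed field of a Sylow $p$-subgroup in a finite Galois
extension of $k$ containing all $Z_i$. In each factor of $X_{k'}$, replace the
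algebra by its $p$-primary component and $m_i$ by its $p$-primary part. The
resulting $k'$-variety $X'$ is $p$-primary, and $\cd_p(X')=\cd_p(X)$.

\smallskip
(b) If $X$ is $p$-primary, then replacing every $m_i$ by $\mu_i$ yields a
$p$-normalized variety equivalent to $X$.
\end{lem}

\begin{proof}
(a) Clearly $X'$ is $p$-primary and has a point over every field over which
$X_{k'}$ has one. Conversely, suppose $X'(K)\neq\emptyset$. The finite extensions
of a $p$-special closure of $K$ have $p$-primary Brauer groups. Hence $X_{k'}$
has a point over this closure, and so over a finite extension of $K$ of degree
prime to $p$. Now apply the facts recalled in Section~\ref{sect.cd}.

(b) The new variety $X_1$ has a $k(X)$-point, and $X$ has a $k(X_1)$-point because
$\mu_i$ divides $m_i$. Repeating the construction with $X_1$, we obtain divisors
$\mu_i'$ of $\mu_i$ and a variety $X_2$ equivalent to $X$. As $X_2$ has a
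$k(X)$-point, $\mu_i$ divides $\mu_i'$. Thus $\mu_i'=\mu_i$.
\end{proof}

We denote by $X^{(p)}$ the result of applying (a) and then (b). A formula for the
numbers $\mu_i$ is given in~\eqref{e.mu} below.

\subsection{Weights}
From now until the end of Section~\ref{sect.consequences}, $X$ is $p$-primary.
Put $Z:=\prod_iZ_i$ and $A:=\prod_iA_i$. Let $\Omega_i$ be the set of
$k$-embeddings $Z_i\to k_s$, let $\Omega$ be the disjoint union of the
$\Omega_i$, and write $m_\omega:=m_i$ for $\omega\in\Omega_i$. The group $\Gamma$
acts on $\Omega$ through a finite $p$-group.

A \emph{weight} is a family of integers $a=(a_\omega)\in\bbZ^\Omega$, that is, a
character of the torus $T:=R_{Z/k}\Gm$. Its restriction to the split subtorus
$C:=\Gm^s\subset T$ is
\[
|a|=(|a|_1,\dots,|a|_s)\in\bbZ^s,\qquad |a|_i:=\sum_{\omega\in\Omega_i}a_\omega .
\]
Let $k_a\subset k_s$ be the fixed field of the stabilizer of $a$. The orbits of
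this stabilizer on $\Omega$ correspond to the field factors $L$ of
$Z\otimes_kk_a$, and $a$ takes a constant value $a_L$ on each of them. We set
\begin{equation}\label{e.beta}
\beta(a):=\sum_La_L\cores_{L/k_a}[A\otimes_ZL]\in\Br(k_a).
\end{equation}
Equivalently, $\beta(a)$ is the image of $[A]\in\Br(Z)=H^2(k,T)$ under
$a\colon T_{k_a}\to\Gm$. In particular, $\beta(a)$ is compatible with field
extensions, and is additive in $[A]$ and, over a common field of definition,
in $a$.

\begin{defn}\label{def.nu}
For a weight $a$, set
\[
d(a):=\prod_{\omega\in\Omega}\frac{m_\omega}{\gcd(m_\omega,a_\omega)}
\quad\text{and}\quad
N(a):=[k_a:k]\cdot d(a)\cdot\ind\beta(a).
\]
Weights $a^{(1)},\dots,a^{(s)}$ form a \emph{frame} if
$|a^{(1)}|,\dots,|a^{(s)}|$ reduce modulo $p$ to a basis of $\bbF_p^s$. Put
$q_i:=[Z_i:k]\,m_i^2$ and
\[
\nu(X):=\min\sum_{j=1}^sN(a^{(j)})-\sum_{i=1}^sq_i\,,
\]
the minimum being taken over all frames. A frame attaining it is called
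\emph{minimal}.
\end{defn}

The numbers $N(a)$ are powers of $p$ and are bounded, and $N(-a)=N(a)$. Suppose
$n$ is a common multiple of $p$, the $m_i$ and the exponents of the $A_i$.
Replacing each $a_\omega$ by its remainder modulo $n$ does not increase $N(a)$,
so only finitely many frames need to be examined. We write $\delta_\omega$ for
the standard basis vectors of $\bbZ^\Omega$.

\begin{lem}\label{lem.weights}
Let $a$ be a weight.

\smallskip
(a) If $l\supset k_a$ is a field and $X(l)\neq\emptyset$, then $\ind\beta(a)_l$
divides $d(a)$.

\smallskip
(b) If $X$ is $p$-normalized and $|a|_i$ is prime to $p$, then $Z_i$ embeds in
$k_a$, and $q_i$ divides $N(a)$.
\end{lem}

\begin{proof}
(a) Write~\eqref{e.beta} over $l$. The term which corresponds to a factor $L$ of
$Z_i\otimes_kl$ has index dividing $(m_i/\gcd(m_i,a_L))^{[L:l]}$. The product of
these numbers is $d(a)$.

(b) The stabilizer of $a$ acts on $\Omega_i$ through a $p$-group, so its
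non-trivial orbits contribute multiples of $p$ to $|a|_i$. Hence it fixes some
$\omega\in\Omega_i$ with $a_\omega$ prime to $p$, and $\omega$ embeds $Z_i$ in
$k_a$. Write $a=a_\omega\delta_\omega+a'$. Then $d(a)=m_id(a')$, and
$a_\omega A_i=\beta(a)-\beta(a')$ over $k_a$. By part (a),
\[
m_i=\ind(a_\omega A_i)_{Z_i(X)}\leqslant[k_a:Z_i]\ind(a_\omega A_i)_{k_a(X)}
\leqslant[k_a:Z_i]\cdot\ind\beta(a)\cdot d(a').
\]
Multiplying by $[Z_i:k]m_i$, we get $q_i\leqslant N(a)$. Both sides are powers
of $p$.
\end{proof}

\section{Vector bundles and index reduction}
\label{sect.bundles}

Let $\cG$ be the stack whose objects over a $k$-scheme $S$ are the left
$A\otimes_k\cO_S$-modules $I=\bigoplus I_i$, with $I_i$ locally free of rank
$m_i\deg(A_i)$ over $Z_i\otimes_k\cO_S$. By Morita equivalence, $\cG$ is a gerbe
which becomes the classifying stack of $\prod_\omega\GL_{m_\omega}$ over $k_s$.
Thus $\dim\cG=-\sum q_i$, and coherent sheaves on $\cG$ are vector bundles. The
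torus $T$ acts centrally on each object, and hence on each vector bundle. The
tautological ideal defines a morphism $X\to\cG$, and $X$ and $\cG$ have points
over the same fields.

Let $\cT$ be the same stack with all $m_i$ replaced by $1$. This is the
$T$-gerbe of splittings of $A$. For a field $l\supset k_a$, the vector bundles on
$\cT_l$ on which $T$ acts by $a$ are the $\beta(a)_l$-twisted vector spaces; see
\cite[\S3.1]{lieblich}. Thus the endomorphism algebra of such a bundle of rank
$r>0$ is a central simple $l$-algebra of degree $r$ and class $\beta(a)_l$, and
there is such a bundle with $r=\ind\beta(a)_l$.

\begin{lem}\label{lem.W}
For every weight $a$ there is a vector bundle $W_a$ on $\cG$ on which $C$ acts by
the character $|a|$, and whose rank is $u_aN(a)$ with $u_a$ prime to $p$. If
$a_\omega\equiv0$ or $\pm1\pmod{m_\omega}$ for every $\omega$, then $u_a=1$.
\end{lem}

\begin{proof}
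Let $P$ and $I$ be the universal modules on $\cT$ and $\cG$. Over $k_s$, the
$Z\otimes\cO$-module $V:=\Hom_{A\otimes\cO}(P,I)$ on $\cT\times\cG$ is a direct
sum of bundles $V_\omega$ of rank $m_\omega$, which are permuted by $\Gamma$.
Write $a_\omega=c_\omega m_\omega+b_\omega$ with $0\leqslant b_\omega<m_\omega$.
The bundle
\[
\bigotimes_{\omega\in\Omega}
\Bigl(\Lambda^{b_\omega}V_\omega\otimes(\det V_\omega)^{\otimes c_\omega}\Bigr)
\]
descends to $k_a$, the descent datum being given by permuting the factors. It has
weight $-a$ along $\cT$ and weight $a$ along $\cG$. Tensor it with a bundle on
$\cT_{k_a}$ of weight $a$ and rank $\ind\beta(a)$. The result has weight $0$ along
$\cT$, so it comes from $\cG_{k_a}$. Let $W_a$ be its direct image on $\cG$. Then
$C$ acts on $W_a$ by $|a|$, and
\[
\rank W_a=[k_a:k]\cdot\ind\beta(a)\cdot\prod_\omega\binom{m_\omega}{b_\omega}.
\]
Since $m_\omega$ is a power of $p$, the $p$-primary part of
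$\binom{m_\omega}{b_\omega}$ is $m_\omega/\gcd(m_\omega,a_\omega)$. These two
numbers coincide if $b_\omega$ is $0$, $1$ or $m_\omega-1$.
\end{proof}

For a class $B\in\Br(k)$ of $p$-power index, set
\[
\iota(B):=\min_{a\in\bbZ^\Omega}\;[k_a:k]\cdot d(a)\cdot
\ind\bigl(B_{k_a}-\beta(a)\bigr).
\]
All terms are powers of $p$, so $\iota(B)$ divides each of them.

\begin{lem}\label{lem.rank}
Let $D$ be the division algebra of class $B$, and $\cE$ be a vector bundle on
$\cG$ with an action of $D$. Then $\deg(D)\cdot\iota(B)$ divides $\rank\cE$.
\end{lem}

\begin{proof}
Let $\cE'$ be the pullback of $\cE$ under the morphism $\cT\to\cG$ given by
$P\mapsto\bigoplus P_i^{\oplus m_i}$. The group $H:=\prod_iR_{Z_i/k}\GL_{m_i}$
acts on $\bigoplus P_i^{\oplus m_i}$, and hence on $\cE'$. This action commutes
with $D$, and the center $T$ of $H$ acts as the inertia of $\cT$.

Over $k_s$, decompose $\cE'=\bigoplus_x\cE'_x$ under the diagonal torus of $H$.
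Here $x=(x_\omega)$ with $x_\omega\in\bbZ^{m_\omega}$. The rank of $\cE'_x$ is
unchanged by the action on $x$ of $\Gamma$, and of the group
$\Sigma:=\prod_\omega\bbZ/m_\omega\bbZ\subset H(k_s)$ of cyclic permutation
matrices. For each $m$, choose representatives for the orbits of the cyclic shift
on $\bbZ^m$, and call $x$ standard if every $x_\omega$ is one of them. Every
$\Sigma$-orbit contains exactly one standard element, and $\Gamma$ permutes the
standard elements. Therefore
\[
\rank\cE=\sum_x|\Gamma x|\cdot|\Sigma x|\cdot\rank\cE'_x\,,
\]
where $x$ ranges over the standard elements modulo $\Gamma$.

Fix $x$ with $\cE'_x\neq0$, and let $a_\omega$ be the sum of the entries of
$x_\omega$. The order of the stabilizer of $x_\omega$ in $\bbZ/m_\omega\bbZ$
divides both $m_\omega$ and $a_\omega$, so $d(a)$ divides $|\Sigma x|$. Next,
$|\Gamma x|=[l:k]$, where $l\supset k_a$ is the field of definition of $x$. The
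bundle $\cE'_x$ descends to a bundle of weight $a$ on $\cT_l$, whose endomorphism
algebra has class $\beta(a)_l$ and contains $D_l$. By the double centralizer
theorem, $\deg(D)\cdot\ind(B-\beta(a))_l$ divides $\rank\cE'_x$. Finally,
$\ind(B_{k_a}-\beta(a))$ divides $[l:k_a]\ind(B-\beta(a))_l$. Thus every term of
the sum is a multiple of $\deg(D)\cdot\iota(B)$.
\end{proof}

The next statement is a case of the index reduction formulas of Merkurjev, Panin
and Wadsworth~\cite{MPW}. We include a proof in our notation.

\begin{prop}\label{prop.index}
$\ind(B_{k(X)})=\iota(B)$ for every $B\in\Br(k)$ of $p$-power index.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.weights}(a), every weight $a$ satisfies
\begin{equation}\label{e.easy}
\ind(B_{k(X)})\leqslant[k_a:k]\ind(B_{k_a(X)})
\leqslant[k_a:k]\cdot\ind(B_{k_a}-\beta(a))\cdot d(a).
\end{equation}
For the opposite inequality, let $\mathcal V$ be the total space of the vector
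bundle $\Hom_{A\otimes\cO}(I,A\otimes\cO)$ on $\cG$. The open substack of
fiberwise injective homomorphisms is $X$. Let $D$ be as in Lemma~\ref{lem.rank}.
A simple $D_{k(X)}$-module is the generic stalk of a coherent
$D\otimes\cO_{\mathcal V}$-module $\cF$. Indeed, its direct image on $\mathcal V$
is a union of coherent subsheaves \cite[Proposition 15.4]{LMB}, and we may take
the $D$-span of a sufficiently large one. Restricting to the zero section
$\cG\subset\mathcal V$, we obtain
\[
\deg(D)\cdot\ind(B_{k(X)})=\rank\cF=
\sum_r(-1)^r\rank\operatorname{Tor}_r^{\cO_{\mathcal V}}(\cF,\cO_\cG).
\]
The second equality can be checked on a geometric fiber of $\mathcal V\to\cG$,
which is an affine space, by taking a finite free resolution. By
Lemma~\ref{lem.rank}, each term on the right is a multiple of
$\deg(D)\cdot\iota(B)$.
\end{proof}

Embedding $Z_i$ in $k_s$ and applying the proposition to $X_{Z_i}$, we find that
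\begin{equation}\label{e.mu}
\mu_i=\min_{a\in\bbZ^\Omega}\;[Z_ik_a:Z_i]\cdot d(a)\cdot
\ind\bigl(A_i-\beta(a)\bigr)_{Z_ik_a}.
\end{equation}

\section{The formula for canonical $p$-dimension}
\label{sect.main}

We can now state our main result.

\begin{thm}\label{thm.main}
If the product~\eqref{e.X} is $p$-normalized, then
\[
\cd_p(X)=\nu(X)=\min_{\text{\rm frames}}\;\sum_{j=1}^sN(a^{(j)})
-\sum_{i=1}^s[Z_i:k]\,m_i^2 .
\]
Consequently, $\cd_p(X)=\nu(X^{(p)})$ for an arbitrary product~\eqref{e.X} and an
arbitrary prime $p$.
\end{thm}

Note that for $Z_i=k$ and $m_i=1$ this is Theorem~\ref{thm.km}. For $s=1$,
$Z_1/k$ Galois and $A_1$ balanced, it is \cite[Corollary 12.1]{KR}. The second
assertion follows from the first by Lemma~\ref{lem.normalize}. The first is the
conjunction of Propositions~\ref{prop.lower} and~\ref{prop.upper} below.

\subsection{The lower bound}

\begin{lem}\label{lem.generic}
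Let $n$ be a power of $p$. There exist a regular field extension $k_1/k$ and
central simple $k_1$-algebras $B_1,\dots,B_s$ of degree $n$ with the following
property. For every finite separable $l/k$, every $\gamma\in\Br(l)$ and every
$c\in\bbZ^s$, the index of $\gamma+\sum c_iB_i$ over $l\otimes_kk_1$ is divisible
by $\ind(\gamma)$. If $c\notin p\bbZ^s$, it is also divisible by $n$.
\end{lem}

\begin{proof}
Let $k_2:=k(x_{ij},y_i)$, with independent variables indexed by
$1\leqslant i\leqslant s$ and $j\in\bbZ/n\bbZ$. Let the $i$th factor of
$(\bbZ/n\bbZ)^s$ permute the $x_{ij}$ cyclically, and let $k_1$ be the field of
invariants. Let $\theta_i$ be the $i$th coordinate character of $\Gal(k_2/k_1)$,
and $B_i$ be the cyclic algebra $(\theta_i,y_i)$.

The field $l\otimes_kk_2$ splits every $B_i$ and is purely transcendental over
$l$. This gives the first assertion. Over the completion at $y_i=0$, our class is
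split by an unramified extension and has residue $c_i\theta_i$. If $c_i$ is prime
to $p$, this residue has order $n$. Hence $n$ divides the exponent, and thus the
index.
\end{proof}

\begin{prop}\label{prop.lower}
If $X$ is $p$-primary, then $\cd_p(X)\geqslant\nu(X)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem.generic} with $n\geqslant\max_aN(a)$. Let $F$ be the function
field of the $p$-primary $k_1$-variety
\[
X':=\prod_iR_{Z_ik_1/k_1}\SB(A_i\otimes_kB_i^{\mathrm{op}},m_i),
\]
and set $Y:=\prod_i\SB(B_i)_F$. We will estimate $\cd_p(Y)$ from both sides.

Write $cB:=\sum c_iB_i$ for $c\in\bbZ^s$. The varieties $X$ and $X'$ have the same
weights, and the same numbers $[k_a:k]$ and $d(a)$. The class attached to $a$ by
$X'$ is $\beta(a)-|a|B$. By Proposition~\ref{prop.index}, with $a$ replaced
by $-a$,
\[
\ind(cB)_F=\min_a\;[k_a:k]\cdot d(a)\cdot
\ind\bigl((c-|a|)B+\beta(a)\bigr)_{k_ak_1}.
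\]
By Lemma~\ref{lem.generic}, the term indexed by $a$ is at least $N(a)$, and it is
at least $n$ unless $|a|\equiv c\pmod p$. Hence
\begin{equation}\label{e.cB}
\ind(cB)_F\geqslant\min\{N(a):|a|\equiv c\pmod p\}.
\end{equation}

Let $\mathcal B\subset\Br(F)$ be the group generated by the $B_i$. The minimum in
Theorem~\ref{thm.km} is attained on a set $c^{(1)}B,\dots,c^{(r)}B$ which maps to
a basis of $\mathcal B/p\mathcal B$. The kernel of $\bbZ^s\to\mathcal B$ surjects
onto the kernel of $\bbF_p^s\to\mathcal B/p\mathcal B$. So we can choose
$c^{(r+1)},\dots,c^{(s)}$ in the former kernel in such a way that
$c^{(1)},\dots,c^{(s)}$ is a basis modulo $p$. Now~\eqref{e.cB} gives
\begin{equation}\label{e.Ylower}
\cd_p(Y)=\sum_{j=1}^s\bigl(\ind(c^{(j)}B)_F-1\bigr)
\geqslant\nu(X)+\sum_{i=1}^s(q_i-1).
\end{equation}

On the other hand, let $K/F$ be a field with $Y(K)\neq\emptyset$. As $X'$ has a
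$K$-point and $K$ splits every $B_i$, the variety $X$ has a $K$-point. Thus there
are a finite extension $K'/K$ of degree prime to $p$ and a subfield
$K_0\subset K'$ with $X(K_0)\neq\emptyset$ and $\trdeg_kK_0\leqslant\cd_p(X)$. Let
$K_1:=FK_0\subset K'$. Both $X$ and $X'$ have $K_1$-points. Hence
$B_i=A_i-(A_i-B_i)$ has index at most $m_i^2$ over each field factor of
$Z_i\otimes_kK_1$, and so $\ind(B_i)_{K_1}\leqslant q_i$.

The product of the Severi-Brauer varieties of the division algebras underlying
the $(B_i)_{K_1}$ therefore has dimension at most $\sum(q_i-1)$. It has a
$K'$-point. The residue field of the image of this point is a subfield of $K'$
over which $Y$ has a point. Since $\trdeg_FK_1\leqslant\cd_p(X)$, we conclude that
\[
\cd_p(Y)\leqslant\cd_p(X)+\sum_{i=1}^s(q_i-1).
\]
Together with~\eqref{e.Ylower}, this proves the proposition.
\end{proof}

\subsection{The upper bound}
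\label{sect.upper}
Assume that $X$ is $p$-normalized. Let $n$ be a sufficiently large power of $p$;
in particular, $n$ is divisible by all $N(a)$ and all $q_i$. Replacing $A_i$ by a
Brauer-equivalent algebra, we may assume that
\[
[Z_i:k]\,m_i\deg(A_i)=n\quad\text{for every }i,
\qquad\text{so that}\qquad\dim X=\sum_i(n-q_i).
\]
This replaces $X$ by an equivalent variety. It does not change $\nu(X)$ or,
by~\eqref{e.mu}, the numbers $\mu_i$.

Set $K:=k(X)$ and fix an object $J=\bigoplus J_i$ of $\cG(K)$. Since $\mu_i=m_i$,
each $J_i$ is a simple $A_i\otimes_kK$-module. Moreover,
\begin{equation}\label{e.simple}
J_i\otimes_KK'\text{ is simple for every finite }K'/K\text{ of degree prime to }p,
\end{equation}
because $Z_i\otimes_kK'$ is a field over which $A_i$ still has index $m_i$. Let
$\cJ_i$ be the vector bundle $\Hom_{A\otimes\cO}(J_i\otimes_K\cO,I_i)$ on $\cG_K$.
It has rank $q_i$, and $C$ acts on it by the $i$th coordinate character.

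Let $f$ be a polynomial in Chern classes of vector bundles on $\cG_K$, on each of
which $C$ acts by a single character. Then $f$ defines a class in the Chow ring
of $X_K$. It also defines a polynomial $f_C\in\bbZ[t_1,\dots,t_s]$, obtained by
the substitution
\[
c_r(\cE)\longmapsto\binom{\rank\cE}{r}(e_1t_1+\dots+e_st_s)^r,
\]
where $(e_1,\dots,e_s)$ is the character of $C$ on $\cE$. In the proof of the next
lemma we discard closed subsets with no points of degree prime to $p$, as is done
in Vishik's isotropic Chow groups~\cite{vishik}.

\begin{lem}\label{lem.degree}
Suppose $f$ is homogeneous of degree $\dim X$. Then the degree of the zero-cycle
class $f$ on $X_K$ is congruent modulo $p$, up to sign, to the coefficient of
$\prod_it_i^{n-q_i}$ in $f_C$.
\end{lem}

\begin{proof}
The $K$-vector space $E_i:=\Hom_{A\otimes K}(J_i,A_i\otimes_kK)$ has dimension $n$,
and on $X_K$ the bundle $\cJ_i$ is a subbundle of $E_i\otimes\cO$. Let
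$\widetilde X$ be the fiber product over $X_K$ of the bundles $\bbP(\cJ_i)$ of
lines in $\cJ_i$. We have projections
\[
X_K\xleftarrow{\ \pi\ }\widetilde X\xrightarrow{\ \rho\ }\bbP:=\prod_i\bbP(E_i).
\]
Let $U\subset\bbP$ be the non-empty open subset where all $s$ homomorphisms are
injective. An injective homomorphism determines the ideal $I_i$, namely as its
image. So $\rho$ is an isomorphism over $U$, and we view $U$ as open in
$\widetilde X$. By~\eqref{e.simple}, every closed point of $\bbP\setminus U$ has
degree divisible by $p$. The same is then true of $\widetilde X\setminus U$.

Let $\cL_i$ be the tautological line subbundle on $\bbP(E_i)$, and identify $t_i$
with $c_1(\cL_i)$. Evaluation gives isomorphisms $J_i\otimes\cL_i\simeq I_i$ over
$U$. Hence a bundle $\cE$ on $\cG_K$ on which $C$ acts by $(e_1,\dots,e_s)$ pulls
back to $\cE(J)\otimes_K\bigotimes_i\cL_i^{\otimes e_i}$ on $U$, where $\cE(J)$ is
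the fiber of $\cE$ at $J$. It follows that $\pi^*f$ and $\rho^*f_C$ agree on $U$.

Set $\varepsilon:=\prod_i(-t_i)^{q_i-1}$. By the localization sequence, the
zero-cycle class $(\pi^*f-\rho^*f_C)\cdot\rho^*\varepsilon$ comes from
$\widetilde X\setminus U$, so its degree is divisible by $p$. Since
$\pi_*\rho^*\varepsilon=1$ and $\rho$ is birational, the projection formula gives
\[
\deg_{X_K}(f)\equiv\deg_{\bbP}(f_C\cdot\varepsilon)\pmod p .
\]
As $\bbP\simeq(\bbP^{n-1}_K)^s$, the right hand side is the stated coefficient, up
to sign.
\end{proof}

\begin{prop}\label{prop.upper}
If $X$ is $p$-normalized, then $\cd_p(X)\leqslant\nu(X)$.
\end{prop}

\begin{proof}
Choose a minimal frame $a^{(1)},\dots,a^{(s)}$. Write $N_j:=N(a^{(j)})$ and
$\ell_j:=\sum_i|a^{(j)}|_i\,t_i$. Let $W_j:=W_{a^{(j)}}$ be the bundle of
Lemma~\ref{lem.W}, of rank $u_jN_j$. Consider the class
\[
z:=\prod_{j=1}^sc_{N_j}(W_j)^{\,n/N_j-1}
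\]
on $X$. It is defined over $k$ and has dimension
$\sum(n-q_i)-\sum(n-N_j)=\nu(X)$. As $N_j$ is a power of $p$, we have
$\binom{u_jN_j}{N_j}\equiv u_j\not\equiv0\pmod p$. Thus modulo $p$ the polynomial
$z_C$ is a non-zero scalar multiple of
\[
g:=\prod_j\ell_j^{\,n-N_j}\in\bbF_p[t_1,\dots,t_s].
\]

We make two observations about $g$. First, $\ell_1,\dots,\ell_s$ is a system of
linear coordinates, so $g$ does not lie in the ideal
$(\ell_1^n,\dots,\ell_s^n)$. Since $n$ is a power of $p$, this ideal equals
$(t_1^n,\dots,t_s^n)$. Second, $\ell_j^{N_j}=\sum_i|a^{(j)}|_i\,t_i^{N_j}$ lies in
$\bbF_p[t_1^{q_1},\dots,t_s^{q_s}]$ by Lemma~\ref{lem.weights}(b), and hence so
does $g$. Consequently, some monomial $\prod_it_i^{r_iq_i}$ with all $r_i<n/q_i$
occurs in $g$ with a non-zero coefficient. On $X_K$, set
\[
y:=\prod_ic_{q_i}(\cJ_i)^{\,n/q_i-1-r_i},
\qquad\text{so that}\qquad y_C=\prod_it_i^{\,n-q_i-r_iq_i}.
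\]
By Lemma~\ref{lem.degree}, $\deg(y\cdot z_K)$ is prime to $p$.

Represent $z$ by an integral combination of closed $k$-subvarieties of $X$ of
dimension $\nu(X)$. For one of them, say $Y$, the degree of $y\cap[Y_K]$ is prime
to $p$. This zero-cycle class is supported on $Y_K$. Thus $Y_{k(X)}$ has a closed
point of degree prime to $p$, and $\cd_p(X)\leqslant\dim Y=\nu(X)$. This completes
the proof of the proposition and of Theorem~\ref{thm.main}.
\end{proof}

\section{A variant for canonical dimension}
\label{sect.absolute}

When the bundles $W_a$ have rank exactly $N(a)$, extensions of degree prime to $p$
can be avoided. The argument uses residual gerbes, in the manner of
\cite{BRV2,BDH}.

\begin{thm}\label{thm.absolute}
Suppose $X$ is $p$-normalized and has a minimal frame with
$a^{(j)}_\omega\equiv0$ or $\pm1\pmod{m_\omega}$ for all $j$ and $\omega$. Then
$\cd(X)=\cd_p(X)=\nu(X)$. In particular, $\cd(X)=\cd_p(X)$ for every $p$-primary
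$X$ with all $m_i\leqslant3$.
\end{thm}

\begin{proof}
The last assertion follows from the first by Lemma~\ref{lem.normalize}(b). By
Theorem~\ref{thm.main} it remains to show that $\cd(X)\leqslant\nu(X)$. We keep
the notation $K$, $J$, $W_j$, $\ell_j$ of Section~\ref{sect.upper}. By
Lemma~\ref{lem.W}, the total space $\mathcal W$ of $\bigoplus W_j$ is a stack of
dimension $\nu(X)$. Choose non-zero vectors $w_j\in W_j(J)$ and set
$\xi:=(J,w_1,\dots,w_s)\in\mathcal W(K)$. The automorphism group scheme $S$ of
$\xi$ is the stabilizer of $(w_j)$ in $\prod\GL_1(Q_i)$, where $Q_i:=\End(J_i)$.

\smallskip
Claim: $S(\overline K)$ is finite of order prime to $p$, and $S$ is \'etale if
$\Char(k)=p$.

\smallskip
To prove this, pass to a $p$-special closure $K'$ of $K$. By~\eqref{e.simple},
each $Q_i':=Q_i\otimes_KK'$ is a division ring. So $S(K')$ has no non-trivial
unipotent elements. It also has no elements of order $p$. This is clear if
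$\Char(k)=p$. Otherwise, an element with $g^p=1$ has the form
$(\zeta_p^{x_1},\dots,\zeta_p^{x_s})\in C(K')$. It multiplies $w_j$ by
$\zeta_p^{\ell_j(x)}$, and so $x\equiv0\pmod p$. Since the Galois group of $K'$ is
pro-$p$, we deduce that

\smallskip
$(*)$ every finite Galois-stable set of elements of order $p$ in $S(K'_s)$ has
cardinality divisible by $p$.

\smallskip
Suppose $\Char(k)\neq p$, so that $K'$ is perfect. A torus of dimension $r$ has
$p^r-1$ elements of order $p$. By $(*)$, a maximal torus of
$(S_{K'})_{\mathrm{red}}^0$ is trivial. This group is thus unipotent, hence split.
As it has no non-trivial $K'$-points, it is trivial. So $S$ is finite.

Suppose $\Char(k)=p$ and $0\neq v\in\operatorname{Lie}(S_{K'})\subset\prod Q_i'$.
Replacing $v$ by $v^{p^r}$ for large $r$, we may assume that $K'[v]$ is \'etale.
The span of $v,v^p,v^{p^2},\dots$ is a subspace of this \'etale algebra stable
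under the $p$th power map. Over $K'_s$ it therefore has a basis of solutions of
$x^p=x$. These solutions form a non-zero finite $\bbF_p$-vector space, so one of
them, $x\neq0$, is defined over $K'$. Since the $Q_i'$ are division rings,
$x\in\bbF_p^s\subset\operatorname{Lie}(C)$. But $x$ kills every $w_j$, so
$\ell_j(x)=0$ for all $j$, a contradiction. Thus $S$ is \'etale.

In either case $S(K'_s)=S(\overline K)$ is finite. In a finite group of order
divisible by $p$, the number of elements of order $p$ is $\equiv-1\pmod p$. The
claim now follows from $(*)$.

\smallskip
Let $\mathcal S$ be the residual gerbe of $\xi$, and $K_0\subset K$ be its residue
field; see \cite[Chapitre 11]{LMB}. The closure of $\xi$ in $\mathcal W$ has
dimension $\trdeg_kK_0-\dim S$. Hence $\trdeg_kK_0\leqslant\nu(X)$, and it
suffices to show that $X(K_0)\neq\emptyset$.

Let $K_0'$ be a $p$-special closure of $K_0$. Either $K_0'$ is perfect or
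$\mathcal S$ has \'etale inertia. So $\mathcal S$ has an object $\eta$ over the
separable closure of $K_0'$, and $\eta$ is isomorphic to all of its Galois
conjugates. These isomorphisms form an extension of the pro-$p$ Galois group of
$K_0'$ by a finite group of order prime to $p$. A Sylow $p$-subgroup splits this
extension, so $\eta$ descends to $K_0'$. Thus $\cG$, and hence $X$, has a point
over a finite extension $K_1/K_0$ of degree prime to $p$. If $L$ is a field factor
of $Z_i\otimes_kK_0$, then $L\otimes_{K_0}K_1$ has a residue field of degree prime
to $p$ over $L$. As $\ind(A_i)_L$ is a power of $p$, it divides $m_i$. Therefore
$X(K_0)\neq\emptyset$.
\end{proof}

\begin{remark}
We do not know whether $\cd(X)=\cd_p(X)$ for every $p$-primary $X$. Our arguments
also do not determine $\cd(X)$ when several primes divide the indices of
the $A_i$.
\end{remark}

\section{Consequences for a single Weil transfer}
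\label{sect.consequences}

For one factor and a division algebra, the normalization~\eqref{e.mu} turns out to
be unnecessary.

\begin{cor}\label{cor.single}
Let $Z/k$ be a subextension of a Galois extension of $p$-power degree, $D$ be a
central division $Z$-algebra of $p$-power degree, $m$ be a divisor of $\deg(D)$,
and $X:=R_{Z/k}\SB(D,m)$.

\smallskip
(a) $\cd_p(X)=\min N(a)-[Z:k]m^2$, where $a$ ranges over the weights with
$\sum a_\omega$ prime to $p$. In particular, $X$ is $p$-incompressible if and only
if $N(a)\geqslant[Z:k]\,m\deg(D)$ for all such $a$.

\smallskip
(b) If $Z/k$ is Galois with group $\Delta$, then
\[
\cd_p(X)=[Z:k]\Bigl(\min_a\Bigl\{
\ind\Bigl(\bigotimes_{\sigma\in\Delta}({}^\sigma\!D)^{\otimes a_\sigma}\Bigr)
\prod_{\sigma\in\Delta}\frac{m}{\gcd(m,a_\sigma)}\Bigr\}-m^2\Bigr),
\]
where $a\in\bbZ^\Delta$ and $\sum a_\sigma$ is prime to $p$.

\smallskip
(c) If $m=\deg(D)/p$, then $X$ is always $p$-incompressible.
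\end{cor}

\begin{proof}
(a) By Theorem~\ref{thm.main}, it is enough to show that $\mu:=\ind D_{Z(X)}$
equals $m$. Assume that $\mu<m$. Choose $a$ attaining the minimum
in~\eqref{e.mu}, and set $l:=Zk_a$ and $e:=[l:Z]$. Then
\[
\mu=e\cdot d(a)\cdot\ind(D-\beta(a))_l .
\]
Let $d'(a)$ be defined as $d(a)$, with $\mu$ in place of $m$. The variety
$R_{Z/k}\SB(D,\mu)$ is $p$-normalized by Lemma~\ref{lem.normalize}(b).
Applying~\eqref{e.mu} to it, we get
$\mu\leqslant e\cdot d'(a)\cdot\ind(D-\beta(a))_l$, so $d(a)\leqslant d'(a)$. But
$\mu/\gcd(\mu,a_\omega)\leqslant m/\gcd(m,a_\omega)$, with equality only if $m$
divides $a_\omega$. Hence $a=mb$ for a weight $b$, $d(a)=1$, and $D-m\beta(b)$ has
index $\mu/e$ over $l$. Multiplying this class by $\mu/e$ and corestricting, we
obtain
\[
\mu D=\frac{\mu}{e}\cdot\frac{m}{\mu}\cdot\cores_{l/Z}\bigl(\mu\beta(b)_l\bigr)
\quad\text{in }\Br(Z).
\]
By~\eqref{e.beta}, the order of $\mu\beta(b)$ divides the order of $\mu D$. Since
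$p$ divides $m/\mu$, this forces $\mu D=0$. Then $m\beta(b)=0$, so
$\ind(D_l)=\mu/e$ and $\deg(D)\leqslant\mu<m$, a contradiction.

(b) The group $\Delta$ acts freely on $\Omega$, so the order of the stabilizer of
$a$ in $\Delta$ divides $\sum a_\sigma$. If this sum is prime to $p$, then $k_a=Z$
and $\beta(a)=\sum a_\sigma\cdot{}^\sigma\!D$.

(c) As $X$ has no closed point of degree prime to $p$, we have $\cd_p(X)>0$. So the
minimum in (a) is a power of $p$ greater than $[Z:k]m^2$. It is thus at least
$p[Z:k]m^2=[Z:k]\,m\deg(D)$.
\end{proof}

\begin{remark}
Suppose $D$ is balanced in part (b). Since $\Delta$ is a $p$-group, we can write
${}^\sigma\!D=t_\sigma D$ with $t_\sigma\equiv1\pmod p$. Every tensor product in
(b) then has index $\deg(D)$. The second factor is at least $m$, with equality for
$a=\delta_1$. Thus $X$ is $p$-incompressible, which is \cite[Theorem 11.2]{KR}.
\end{remark}

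\begin{example}
Consider the unbalanced algebra of Merkurjev from \cite[Example 11.5]{KR}. Here
$Z/k$ is quadratic, its non-trivial automorphism interchanges two independent
generic symbol algebras $B$ and $B'$ of degree $4$, and $D$ is the division algebra
of degree $8$ and class $B+2B'$. By symmetry we may take $a=(a_1,a_2)$ with $a_1$
odd and $a_2$ even. Then $\beta(a)=a_1B+(a_2+2)B'$ has index $8$ if $4$ divides
$a_2$, and index $4$ otherwise. For $m=1,2,4$, Corollary~\ref{cor.single}(b) gives
\[
\cd_2R_{Z/k}\SB(D,m)=6,\ 8,\ 32,
\]
whereas the dimensions are $14$, $24$, $32$. Thus for an unbalanced algebra,
$p$-incompressibility depends on $m$.
\end{example}

\section{Essential dimension of reducible characters}
\label{sect.characters}

Let $\Char(k)=0$, and let $\chi\colon G\to k$ be a character of a finite group $G$.
Following~\cite{KR}, we write $\ed(\chi)$ and $\ed_p(\chi)$ for the essential
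dimension and the essential $p$-dimension of the functor of representations with
character $\chi$.

Let $\psi_1,\dots,\psi_s$ represent the $\Gamma$-orbits of absolutely irreducible
constituents of $\chi$. Let $Z_i:=k(\psi_i)$, and let $A_i$ be the division algebra
of the corresponding simple factor of $k[G]$. Its degree is the Schur index of
$\psi_i$. Let $m_i$ be the greatest common divisor of $\deg(A_i)$ and the
multiplicity of $\psi_i$ in $\chi$, and let $X_\chi$ be the resulting
product~\eqref{e.X}. By \cite[Theorem 8.4 and Remark 8.7]{KR},
$\ed(\chi)=\cd(X_\chi)$ and $\ed_p(\chi)=\cd_p(X_\chi)$.

\begin{cor}\label{cor.characters}
(a) $\ed_p(\chi)=\nu(X_\chi^{(p)})$ for every character $\chi\colon G\to k$ and
every prime $p$.

\smallskip
(b) If the Schur indices of $\psi_1,\dots,\psi_s$ over $k$ divide $4$, then
$\ed(\chi)=\ed_2(\chi)=\nu(X_\chi^{(2)})$.
\end{cor}

\begin{proof}
(a) follows from Theorem~\ref{thm.main}.

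(b) The factors of $X_\chi$ with $m_i=4$ are points, so we may assume that all
$m_i\leqslant2$. The extension $Z_i/k$ is abelian. Let $\Delta_i$ be the odd part of
its Galois group, and $Z_i'$ be the fixed field of $\Delta_i$. By
\cite[Proposition 4.1]{KR}, $A_i$ is balanced. Thus $\Delta_i$ acts on the cyclic
$2$-group generated by $A_i$, necessarily trivially. It follows that the
restriction of $\cores_{Z_i/Z_i'}A_i$ to $Z_i$ is $|\Delta_i|A_i$. Hence $A_i$ is the
restriction of a $2$-primary class $A_i'\in\Br(Z_i')$.

For any field $K/k$, each factor of $Z_i\otimes_kK$ has odd degree over the factor
of $Z_i'\otimes_kK$ below it, so the indices of $A_i$ and $A_i'$ over these two
fields agree. Therefore $X_\chi$ is equivalent to the $2$-primary variety
$\prod_iR_{Z_i'/k}\SB(A_i',m_i)$, and Theorem~\ref{thm.absolute} applies.
\end{proof}

\begin{example}
Let $Z_1,\dots,Z_s$ be linearly disjoint cyclic extensions of $k$ of degree $p$.
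Let $D$ be a central division $k$-algebra of $p$-power degree $n>1$ which remains a
division algebra over their compositum. The variety
$X:=\prod_iR_{Z_i/k}\SB(D_{Z_i})$ has dimension $sp(n-1)$, and each of its factors
is $p$-incompressible. We claim that
\[
\cd(X)=\cd_p(X)=p(n-1)+(s-1)p(p-1).
\]
Indeed, $X$ is $p$-normalized because all $m_i=1$, and
$\beta(a)=(\sum_i|a|_i)D$. Suppose $|a|\not\equiv0\pmod p$. If $\sum_i|a|_i$ is
prime to $p$, then $N(a)\geqslant pn\geqslant p^2$ by Lemma~\ref{lem.weights}(b);
every frame contains such a weight. Otherwise $k_a$ contains at least two of the
$Z_i$, and $N(a)\geqslant p^2$. For $\omega_i\in\Omega_i$, the frame
$\delta_{\omega_1},\ \delta_{\omega_1}-\delta_{\omega_2},\ \dots,\
\delta_{\omega_1}-\delta_{\omega_s}$ attains these bounds. Thus
$\nu(X)=pn+(s-1)p^2-sp$, and the claim follows from Theorem~\ref{thm.absolute}.

Now suppose $D$ belongs to a $k$-valued absolutely irreducible character $\psi$ of a
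group $G_1$, and $Z_i=k(\lambda_i)$ for absolutely irreducible characters
$\lambda_i$ of a group $G_2$, each of Schur index $1$. Let $\lambda$ be the sum of
all conjugates of $\lambda_1,\dots,\lambda_s$. Then $X=X_\chi$ for the character
$\chi=\psi\times\lambda$ of $G_1\times G_2$, and so
$\ed(\chi)=p(n-1)+(s-1)p(p-1)$.
\end{example}

\end{document}
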